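\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dens}{dens}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Maximal Gaps for Dilated Sequences\\ under the Erd\H{o}s Gap Condition}
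\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)$ be positive reals with $a_{n+1}/a_n\ge1+c_0n^{-\alpha}$ for some $c_0>0$ and $0\le\alpha<1$. Let $G_N(x)$ be the largest gap between the points $a_1x,\dots,a_Nx$ modulo one. We show that
\[
 NG_N(x)=\log N+O(\log\log N)
\]
for Lebesgue-almost every $x$, and that $NG_N-\log N$ has a Gumbel limit law. The first-order asymptotic was previously known for lacunary sequences, the case $\alpha=0$. The range $\alpha<1$ is optimal: even the condition $a_{n+1}/a_n\ge1+C(\log n)/n$, with $C$ arbitrarily large, does not imply $NG_N\sim\log N$.
\end{abstract}

\section{Introduction}

Write $\bbT=\bbR/\bbZ$, and let $\|y\|$ be the distance from $y$ to $\bbZ$. For an increasing sequence $(a_n)$ of positive reals and $x\in\bbR$, the points of
\[
 A_N(x)=\{a_1x,\dots,a_Nx\}\subset\bbT
\]
cut the circle into arcs. We denote the length of the longest arc by $G_N(x)$.

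If $G_N$ is formed from independent uniform points instead, then by Devroye~\cite{Dev} the ratio $(NG_N-\log N)/\log\log N$ almost surely has lower limit $0$ and upper limit $2$. We ask how slowly $(a_n)$ may grow if its dilates are to behave in the same way.

Previous work assumes Hadamard's condition $a_{n+1}\ge qa_n$ with $q>1$. Chow and Technau~\cite{CT} and Stefanescu~\cite{S1,S2} obtained almost-sure upper bounds, the best being $O((\log N)^2/N)$. For integer sequences, Peres and Yang~\cite{PY1} proved that almost everywhere
\[
 \frac12\le\liminf_{N\to\infty}\frac{NG_N(x)}{\log N}
 \le\limsup_{N\to\infty}\frac{NG_N(x)}{\log N}\le\frac{q+1}{q-1},
\]
with limit $1$ for divisibility chains. They later obtained the limit $1$ for all real lacunary sequences~\cite{PY2}.

We assume only the Erd\H{o}s gap condition
\begin{equation}\label{eq:gap}
 \frac{a_{n+1}}{a_n}\ge1+\frac{c_0}{n^{\alpha}}\quad(n\ge1),
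 \qquad c_0>0,\quad 0\le\alpha<1 .
\end{equation}
It allows, for instance, $a_n=\exp(n^\theta)$ for every $\theta>0$. No arithmetic hypothesis is made.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:gap}. Then, for Lebesgue-almost every $x\in\bbR$,
\begin{equation}\label{eq:main}
 \liminf_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}=0,
 \qquad
 \limsup_{N\to\infty}\frac{NG_N(x)-\log N}{\log\log N}\le2 .
\end{equation}
In particular, $NG_N(x)/\log N\to1$. Moreover, if $x$ is uniform in $[0,1)$, then for every $u\in\bbR$,
\begin{equation}\label{eq:gumbel}
 \PP\{NG_N\le\log N+u\}\longrightarrow\exp(-e^{-u}).
\end{equation}
\end{theorem}

The exponent $\alpha=1$ is not admissible, even with an extra logarithm.

\begin{theorem}[Arithmetic blocks]\label{thm:example}
For every $C>0$ there is an increasing sequence of positive integers with $a_{n+1}/a_n\ge1+C(\log n)/n$ for all $n$ such that, for Lebesgue-almost every $x$,
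\[
 \limsup_{N\to\infty}\frac{NG_N(x)}{\log N}<1 .
\]
\end{theorem}

\begin{remark}
We do not locate the threshold between these two theorems more precisely. Nor do we prove that the upper limit in \eqref{eq:main} always equals $2$.
\end{remark}

\subsection{Related work and comparison}

The closest result is that of~\cite{PY2}. That paper also treats measures with polynomial Fourier decay and higher dimensions, which we do not. It shows in addition that sparsity on a sublacunary scale cannot replace lacunarity. By Theorem~\ref{thm:main}, a lower bound on consecutive ratios can.

Condition \eqref{eq:gap} goes back to Erd\H{o}s~\cite{E62}. Hauke, Shubin, Stefanescu and Zafeiropoulos~\cite{HSSZ} used it to show that intervals of length $c/n$ about $a_nx$, with $c$ small, almost surely fail to cover the circle infinitely often.

The upper bounds in \cite{PY1,PY2} rely on the fact that $K$ consecutive lacunary dilates hit any interval of length $s\le 1/K$ with probability $\gg Ks$. This is false under \eqref{eq:gap}. Take the terms $M/d$, $K\le d<2K$, with $M$ large. If $\|Mx/d\|<s$, then $Mx$ is within $2Ks$ of an integer with a divisor in $[K,2K)$. The density of these integers tends to zero~\cite{E35}, so the hitting probability at the origin is $o(Ks)$. We prove that the loss is essentially never worse than a factor $(\log\log N)^3/\log N$. We also prove that it exceeds a constant factor at no more than $\exp(O((\log\log N)^2))$ targets. The exponent $3$ beats the exponent $2$, and the proof rests on this margin.

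Several ideas are borrowed. Blocks, buffers and scale separation come from \cite{PS,PY1}. Compensated survival weights, and the localization of large pair intersections by rational relations of bounded height, appear in~\cite{PY2}. Lemma~\ref{lem:divisor} is a moment bound of the kind used by Helson~\cite{Hel} and in the theory of GCD sums~\cite{ABS,LR}. The concentration step in Lemma~\ref{lem:rough} is in the spirit of Green and Walker~\cite{GW}. Reducing overlaps by keeping only sifted multiples is a device from~\cite{E35}; see also~\cite{KLL}.

\subsection{Overview of the method and organization}

Two terms of a block interact only when their ratio is very close to a fraction of moderate height. Section~\ref{sec:mult} contains two estimates for counting such ratios, and Section~\ref{sec:blocks} turns them into a two-point estimate.

Section~\ref{sec:targets} shows that interactions matter for few targets. It also shows that, for most $x$, nearly all interactions at a given target share one rational centre. In Section~\ref{sec:sieve} we sieve around that centre and obtain a hitting estimate valid for every target.

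Section~\ref{sec:moments} computes all factorial moments of the number of large gaps and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

\section{Multiplicative estimates}\label{sec:mult}

Fix $0<\eps<1/10$ with $\alpha<1-5\eps$. For large $N$ put
\begin{gather*}
 g=\lceil N^{1-4\eps}\rceil,\qquad K=\lceil N^{1-3\eps}\rceil,\qquad
 H=N^{1-2\eps},\qquad X=\exp(N^\eps/3),\\
 L=\log\log N,\qquad \Theta=(\log N)^{1/14},\qquad Q=N^{1/\Theta}.
\end{gather*}
Among the first $N$ terms, \eqref{eq:gap} gives
\begin{equation}\label{eq:growth}
 a_{n+1}\ge(1+1/N)a_n,\qquad a_{n+g}\ge X^3a_n .
\end{equation}
Implied constants, $o(1)$ terms and small constants $c>0$ depend only on the sequence and on fixed parameters. The letter $\varpi$ denotes a prime. Fractions $p/q$ are positive and reduced, and their \emph{height} is $\max(p,q)$.

We use two sets of positive integers, both containing $1$ and closed under taking divisors:
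\begin{itemize}
\item $\cD_1$, the products of at most $2L$ primes $\varpi\le H$, with repetitions allowed;
\item $\cD_2$, the products of at most three distinct primes from $(Q,H]$.
\end{itemize}
We also use two standard sieve facts \cite[Theorems 2.2 and 2.5]{HR}.
\begin{itemize}
\item[(S1)] For $y\ge z\ge2$, there are $O(y/\log z)$ integers in $[1,y]$ with no prime factor $\le z$.
\item[(S2)] Remove from $Y$ consecutive integers one residue class modulo each prime in a set $\mathcal P\subset[2,H]$. Then $(1+o(1))Y\prod_{\varpi\in\mathcal P}(1-1/\varpi)$ integers remain, uniformly as $\log Y/\log H\to\infty$.
\end{itemize}

For $\psi:\bbQ_{>0}\to[0,\infty)$ with $\psi(\gamma)=\psi(1/\gamma)$, let $\|\psi\|_*$ be the supremum of the operator norms of the matrices $(\psi(v/w))_{v,w\in V}$ over sets $V\subset\bbQ_{>0}$ with $|V|\le N$.

\begin{lemma}[Prescribed ratios]\label{lem:divisor}
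Let $S$ be a finite set of fractions closed under inversion, and let $d_{2k}$ be the $2k$-fold divisor function, $k\ge1$. Then
\[
 \|\ind_S\|_*\le N^{1/(2k)}\Bigl(\sum_{p/q\in S}d_{2k}(pq)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Taking traces, $\|\ind_S\|_*^{2k}$ is at most $N$ times the number of solutions of $p_1\cdots p_{2k}=q_1\cdots q_{2k}$ with $p_i/q_i\in S$. Every solution factors as $p_i=\prod_{j\ne i}n_{ij}$, $q_i=\prod_{j\ne i}n_{ji}$. So the number of solutions is at most $\sum_{(n_{ij})}\prod_iF_i$, where $F_i$ indicates that these two products form a reduced fraction in $S$. Each variable occurs in exactly two of the $F_i$. For such sums, repeated use of Cauchy--Schwarz gives $\sum\prod_i F_i\le\prod_i\|F_i\|_2$ (see~\cite{Fin}). Finally, $\|F_i\|_2^2\le\sum_{p/q\in S}d_{2k}(pq)$.
\end{proof}

\begin{lemma}[Ratios made of large primes]\label{lem:rough}
Let $\psi(p/q)=1/\max(p,q)$ if $p,q\in\cD_2$ and $p/q\ne1$, and let $\psi=0$ otherwise. Then $\|\psi\|_*\ll1$.
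\end{lemma}

\begin{proof}
Put $\beta=2-1/\log N$. All functions below are nonnegative and finitely supported.

\step{1. One prime.}
Let $f_1,f_2$ be functions on $\bbZ$ with $\|f_1\|_\beta=\|f_2\|_\beta=1$, and put $C_j=\sum_if_1(i+j)f_2(i)$. We claim that, for $0<w\le Q^{-1/4}$,
\begin{equation}\label{eq:oneprime}
 C_0^{3/2}+wC_1^{3/2}+wC_{-1}^{3/2}\le1+O(w^4\Theta^3).
\end{equation}
All $C_j$ are at most $1$. Put $\vartheta=1-C_0$. If $\vartheta\ge2w$ the claim is clear, so assume $\vartheta<2w$. For $f=f_1$ or $f_2$ we have $\|f\|_2\ge C_0$, and hence
\[
 \sum_if(i)^\beta\bigl(1-f(i)^{1/\log N}\bigr)=1-\|f\|_2^2\le2\vartheta .
\]
Fix a point where $f$ is largest. At every other point $f(i)^\beta\le1/2$, so the bracket is $\gg1/\log N$. This forces $f(i)\le Q^{-1/10}$, and then the bracket is in fact $\gg1/\Theta$. Thus $\sum f(i)^2\ll\Theta\vartheta=o(1)$, where the sum omits the maximum point.

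Since $C_0=1-o(1)$, the maximum points of $f_1$ and $f_2$ coincide. Consequently $C_{\pm1}\ll(\Theta\vartheta)^{1/2}$. The left side of \eqref{eq:oneprime} is at most $1-\vartheta+O(w(\Theta\vartheta)^{3/4})$, and Young's inequality proves the claim.

\step{2. All primes.}
For $f_1,f_2$ on $\bbQ_{>0}$, put $C(\gamma)=\sum_vf_1(\gamma v)f_2(v)$. For $\mathcal P$ a set of primes in $(Q,H]$, let $\gamma$ run over the products $\prod_{\varpi\in\mathcal P}\varpi^{j_\varpi}$ with $j_\varpi\in\{0,\pm1\}$. Put $w_\varpi=\Theta^{-1}\varpi^{-1/4}$ and $w(\gamma)=\prod w_\varpi^{|j_\varpi|}$. Then
\begin{equation}\label{eq:tensor}
 \sum_\gamma w(\gamma)C(\gamma)^{3/2}
 \le\bigl(\|f_1\|_\beta\|f_2\|_\beta\bigr)^{3/2}
 \prod_{\varpi\in\mathcal P}\Bigl(1+O\Bigl(\frac1{\Theta\varpi}\Bigr)\Bigr).
\end{equation}
For empty $\mathcal P$ this is Cauchy--Schwarz. To add a prime $\varpi$, let $f_{l,i}(v)=f_l(\varpi^iv)$ for $v$ of $\varpi$-adic valuation zero. Then $C(\varpi^j\gamma)$ is the sum over $i$ of the correlations of $f_{1,i+j}$ and $f_{2,i}$ at $\gamma$. Apply the triangle inequality in $\ell^{3/2}(w)$, then the induction hypothesis, and then \eqref{eq:oneprime} to the sequences $i\mapsto\|f_{l,i}\|_\beta$. This proves \eqref{eq:tensor}. The product in it is $O(1)$, because $\sum_{Q<\varpi\le H}1/\varpi=\log\Theta+O(1)$.

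\step{3. Conclusion.}
Take $f_1=f_2=f$ with $\|f\|_2=1$ and support of size at most $N$. Then $\|f\|_\beta\ll1$. A fraction in the support of $\psi$ involves at most six primes, so \eqref{eq:tensor} gives $\sum(pq)^{-1/4}C(p/q)^{3/2}\ll\Theta^6$ over that support. By (S1),
\[
 \sum\psi(p/q)^3(pq)^{1/2}\le2\sum_{\substack{p,q\in\cD_2\\q<p}}\frac1{p^2}
 \ll\frac1{\log Q}\sum_{p\in\cD_2}\frac1p\ll\frac{\Theta^2}{\log N}.
\]
H\"older's inequality now gives $\sum_\gamma\psi(\gamma)C(\gamma)\ll\Theta^4(\Theta^2/\log N)^{1/3}=1$.
\end{proof}

\section{Blocks and the two-point estimate}\label{sec:blocks}

From now on $x$ is uniform in $[0,1)$. Put $\kappa=1/\lceil N\log N\rceil$, and call the points of $\cT=\kappa\bbZ\cap[0,1)$ \emph{targets}. Let $s\in\kappa\bbZ$ satisfy $|Ns-\log N|\le3L$, and define the arcs
\[
 J_t=[t,t+s),\qquad J_t^-=[t,t+s-\kappa).
\]
A tuple of targets $t_i$ is \emph{separated} if the $J_{t_i}$ are disjoint. The blocks are
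\[
 \Delta_j=\{a_n:\ j(K+g)-K<n\le j(K+g)\},\qquad 1\le j\le B=\lfloor N/(K+g)\rfloor .
\]
Thus $BK=N(1-O(N^{-\eps}))$. Write $a^{(j)}=\min\Delta_j$.

A \emph{relation} in $\Delta_j$ is an ordered pair $e=(a,b)$ of distinct elements such that
\[
 \delta_e=qa-pb\quad\text{satisfies}\quad|\delta_e|\le a^{(j)}/X
\]
for some fraction $p/q$ of height $r_e\le H$. We call $p/q$ the \emph{label} and put $h_e=p-q$. Since $|qa/(pb)-1|\le1/X$, the label is unique and differs from $1$, and $a$ and the label determine $b$. Give $e$ the mass
\[
 \nu_j(e)=\frac1{Kr_e}.
\]
Each label then has total mass at most $1/2$. Let $\nu_j^{(i)}$ be the restriction of $\nu_j$ to labels with $p,q\in\cD_i$.

The letter $R$ denotes a power of two in $[2,2H]$, and $r\sim R$ means $R/2<r\le R$. A measure $\nu$ on relations is \emph{$\Lambda$-spread} if, for every $R$ and every set $S$ of fractions of height $\sim R$, the relations with label in $S$ have mass at most $\Lambda|S|^{1/2}/R$. This property survives restriction and averaging. It implies that the total mass is $O(\Lambda\log N)$. It also implies that, if $v_e$ stands for $p$ or for $h_e$ and $V\subset[1,R]\cap\bbZ$, then
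\begin{equation}\label{eq:spread}
 \nu\{e:r_e\sim R,\ |v_e|\in V\}\ll\Lambda(|V|/R)^{1/2}.
\end{equation}

\begin{lemma}[Mass of relations]\label{lem:mass}
The measure $\nu_j$ is $N^{o(1)}$-spread, $\nu_j^{(1)}$ is $\exp(O(L^2))$-spread, and $\nu_j^{(2)}$ has total mass $O(1)$.
\end{lemma}

\begin{proof}
We first show that $\sum_e\psi(p/q)\ll K\|\psi\|_*$ for every $\psi$ as in Section~\ref{sec:mult}. Let $M$ be the symmetric matrix on $\Delta_j$ with entry $\psi(p/q)$ at each relation and $0$ elsewhere. With $k=\lceil\log N\rceil$,
\[
 \sum_e\psi(p/q)\le K\|M\|\le K\bigl(K\max_a(M^{2k})_{aa}\bigr)^{1/(2k)} .
\]
The entry $(M^{2k})_{aa}$ involves only the ball of radius $k$ about $a$ in the graph of relations. For $b$ in this ball, multiplying labels along a shortest path gives a rational $\gamma(b)=(b/a)(1+O(k/X))$ of height at most $H^k$. The map $\gamma$ is injective by \eqref{eq:growth}.

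For a relation $(b,b')$ in the ball, the quotient of $\gamma(b)/\gamma(b')$ by the label has height at most $H^{2k+1}=X^{o(1)}$ and is within $O(k/X)$ of $1$. It therefore equals $1$. Hence $(M^{2k})_{aa}\le\|\psi\|_*^{2k}$, as required.

Now take $\psi=\ind_{S\cup S^{-1}}$. Lemma~\ref{lem:divisor}, with an arbitrarily large fixed $k$ and the divisor bound, gives the first assertion. With $k=\lceil\log N\rceil$ and $d_{2k}(pq)\le(2k)^{4L}$ it gives the second. Lemma~\ref{lem:rough} gives the third.
\end{proof}

At scale $\ell$, call a relation \emph{frozen} if $|\delta_e|\ell\le N^{-2}$, \emph{free} if $|\delta_e|\ell>1$, and \emph{borderline} otherwise. The interval $[X/a^{(j)},X^2/a^{(j)}]$ contains $\gg N^\eps$ integer powers of two, and a relation is borderline at $O(\log N)$ of them. So for any measure of mass $N^{o(1)}$, all but a proportion $o(1)$ of these scales have borderline mass at most $N^{-\eps/2}$. Choose such a scale $\ell_j$ for $\nu_j$. One more condition of this kind is imposed in Section~\ref{sec:moments}.

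By \eqref{eq:growth}, $a\ell_j\ge X$ for $a\in\Delta_j$, while $a\ell_j\le1/X$ for $a=a_1$ and for $a$ in earlier blocks. The partitions $\cF_j$ of $[0,1)$ into dyadic intervals of length $\ell_j$ therefore form a filtration.

Fix an atom $I$ of $\cF_j$, with normalized measure $\PP_I$. For $a\in\Delta_j$ put $E_a(t)=\{x\in I:ax\in J_t\}$. Apart from two end pieces, this set consists of intervals of length $s/a$. They are indexed by $z_a=\lfloor ax-t\rfloor$, which runs over $a\ell_j+O(1)$ consecutive integers.

Let $e=(a,b)$ be a relation and $x\in E_a(t)\cap E_b(t')$, and put $z_b=\lfloor bx-t'\rfloor$. Whenever $|\delta_e(y-x)|\le N^{-2}$, we have
\begin{equation}\label{eq:phase}
 |\delta_ey-qt+pt'-(qz_a-pz_b)|\le2r_es=o(1).
\end{equation}
We say that $e$ is \emph{active} at $(y,t,t')$ if $\|\delta_ey-qt+pt'\|\le2r_es$. We say that it is \emph{live} at $(t,t')$ if it is frozen at scale $\ell_j$ and $E_a(t)\cap E_b(t')\ne\varnothing$. A live relation is active for every $y\in I$.

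Let $W_j(t,t')$ be the $\nu_j$-mass of the relations live at $(t,t')$. Let $W_j^{(1)}(t)$ be the $\nu_j^{(1)}$-mass of those live at $(t,t)$. Both are $\cF_j$-measurable.

\begin{lemma}[Two-point estimate]\label{lem:pair}
A relation $e=(a,b)$ frozen at scale $\ell_j$ satisfies
\[
 \PP_I(E_a(t)\cap E_b(t'))\le(1+o(1))s/r_e .
\]
The sum of these probabilities over all other pairs $a\ne b$ in $\Delta_j$ is $O(KsN^{-\eps/2})$.
\end{lemma}

\begin{proof}
For a frozen relation, \eqref{eq:phase} with a fixed $y\in I$ determines $qz_a-pz_b$. This confines $z_a$ to one class modulo $p$ and $z_b$ to one class modulo $q$, which proves the first bound.

For the other pairs, assume by symmetry that $b<a$, and put $M=a\ell_j$. Dirichlet's theorem gives coprime integers with $1\le p\le M$ and $|pb/a-q|\le1/M$. On the intersection, $\|(b/a)z_a+\phi\|\le s$ for a fixed $\phi$. For $p$ consecutive integers $z$, the points $(b/a)z$ lie, after a common shift, within $1/p$ of distinct multiples of $1/p$. So $O(1+ps)$ of them qualify, and the probability is $O(s/p+s^2)$.

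Pairs with $p>H$ contribute $O(K^2s/H)=O(KsN^{-\eps})$. If $p\le H$, then $|qa-pb|\le1/\ell_j$ and $1\le q\le p$, so the pair is a borderline relation of height $p$. These pairs contribute $O(KsN^{-\eps/2})$ by the choice of $\ell_j$.
\end{proof}

Let $(t_1,\dots,t_m)$ be separated, with $m$ fixed. Let $U=\bigcup_i U_i$, where $U_i$ is $J_{t_i}$ or $J^-_{t_i}$. Bonferroni's inequality and Lemma~\ref{lem:pair} give
\begin{equation}\label{eq:bonf}
 \PP_I(\Delta_jx\text{ hits }U)\ge K|U|-0.55\,Ks\sum_{i,i'}W_j(t_i,t_{i'})-O(KsN^{-\eps/2}).
\end{equation}

\section{Exceptional targets}\label{sec:targets}

We begin with a form of Vinogradov's lemma. Put
\[
 \dens_R(u)=R^{-1}\#\{1\le v\le R:\|vu\|\le8Rs\}.
\]

\begin{lemma}\label{lem:vino}
If $N^{-\eps}\le\theta\le1$, then $\dens_R(u)\ge\theta$ for only $O(\theta^{-2}\log^2N)$ points $u\in\cT$.
\end{lemma}

\begin{proof}
Consider the integer points $(v,n)$ with $|v|\le R$ and $|vu-n|\le8Rs$. This parallelogram has area $32R^2s$. If the points are not collinear, Pick's theorem bounds their number by $O(R^2s)$, so $\dens_R(u)=o(N^{-\eps})$. Otherwise they are multiples of a primitive vector $(D,w)$, and $\dens_R(u)\ge\theta$ forces $1\le D\le1/\theta$ and $|Du-w|\le8s/\theta$. Since $s/\kappa\ll\log^2N$, each $D$ accounts for $O(\theta^{-1}\log^2N)$ points $u$.
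\end{proof}

\begin{lemma}[Averaging over targets]\label{lem:few}
Let $\nu$ be $\Lambda$-spread, let $v_e$ stand for $p$ or for $h_e$, and let $\phi_e\in\bbR$ be arbitrary. For every $T\subset\cT$,
\[
 \sum_{t\in T}\nu\{e:\|v_et+\phi_e\|\le2r_es\}\ll\Lambda(\log N)^2|T|^{1-\eps/8}.
\]
\end{lemma}

\begin{proof}
If $t$ and $t'$ both satisfy the condition for a relation with $r_e\sim R$, then $\|v_e(t-t')\|\le4Rs$. By Cauchy--Schwarz and \eqref{eq:spread}, the square of the contribution of these relations is
\[
 \ll\Lambda^2\sum_{t,t'\in T}\dens_R(t-t')^{1/2}\ll\Lambda^2|T|^{2-\eps/4}\log^2N .
\]
The last step is Lemma~\ref{lem:vino} with $\theta=|T|^{-\eps/2}$. Now sum over $R$.
\end{proof}

\begin{lemma}[Tightly coupled targets]\label{lem:strong}
Let $\nu$ be $N^{o(1)}$-spread, with each label of mass at most $1/2$, and fix $y$. Only $N^{o(1)}$ targets $t$ admit a target $t'$ such that the relations active at $(y,t,t')$ have mass at least $2/3$.
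\end{lemma}

\begin{proof}
Suppose there are $M$ such targets, and choose $t'$ for each. For each of them, the pairs of active relations with distinct labels have $\nu\otimes\nu$-mass at least $\frac23\cdot\frac16$. The total mass of $\nu\otimes\nu$ is at most $N^{o(1)}$. By Cauchy--Schwarz there is a $t_0$ with the following property. For at least $MN^{-o(1)}$ values of $t$, the pairs counted for both $t$ and $t_0$ have mass at least $N^{-o(1)}$. With $u=t-t_0$ and $u'=t'-t_0'$, each relation in such a pair satisfies
\begin{equation}\label{eq:hom}
 \|qu-pu'\|\le4r_es .
\end{equation}

Fix $\xi>0$. Suppose that one of these pairs has both heights at most $N^\xi$. Eliminating $u'$ gives $\|vu\|\le8N^{2\xi}s$ for some $1\le v\le N^{2\xi}$. This leaves at most $N^{4\xi+o(1)}$ values of $u$.

Otherwise, for some $R>N^\xi$, the relations with $r_e\sim R$ satisfying \eqref{eq:hom} have mass at least $N^{-o(1)}$. They carry at least $R^2N^{-o(1)}$ labels, so some $p$ occurs with at least $RN^{-o(1)}$ values of $q$. Taking differences gives $\dens_R(u)\ge N^{-o(1)}$, which leaves $N^{o(1)}$ values of $u$ by Lemma~\ref{lem:vino}.

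Thus $M\le N^{4\xi+o(1)}$ for every $\xi>0$.
\end{proof}

If $e$ is active at $(y,t,t)$, let $n$ be the integer nearest to $\delta_ey+h_et$. We call $\omega_e=n/h_e$ the \emph{centre} of $e$.

\begin{lemma}[A common centre]\label{lem:centre}
There is $c_1=c_1(\eps)\in(0,\eps/20)$ such that, for each $j$, the following holds for all $y\in[0,1)$ outside a set of measure at most $N^{-c_1}$. For every $t$ there is a rational $\omega$ with denominator at most $H$ such that the relations active at $(y,t,t)$ with centre different from $\omega$ have $\nu_j$-mass at most $N^{-c_1}$.
\end{lemma}

\begin{proof}
Discard the relations with $|h_e|<N^{-\eps/4}r_e$. By \eqref{eq:spread} they have mass at most $N^{-\eps/8+o(1)}$. Put $\rho_0=2sN^{\eps/4}$, $\rho_1=sN^{\eps/2}$ and $k=\lceil3/\eps\rceil+1$. Each remaining active relation satisfies
\begin{equation}\label{eq:slope}
 |(\delta_e/h_e)y+t-\omega_e|\le\rho_0 .
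\end{equation}
Call $(e_1,\dots,e_k)$ \emph{degenerate} if there are $\omega_i\in h_{e_i}^{-1}\bbZ$, not all equal, with $\max_i|\omega_i-\omega_1|\le\rho_1$. Tuples are weighted by $\nu_j^{\otimes k}$.

\step{1. Degenerate tuples are rare.}
After an integer translation, all the $\omega_i$ lie within $2\rho_1$ of a point $u\in\rho_1\bbZ\cap[0,1]$. There are at most $N$ such points. Let $w/D$ be a rational of least denominator $D=D(u)$ within $2\rho_1$ of $u$.

Suppose that a different rational $n/h$ with $1\le h\le R$ lies within $2\rho_1$ of $u$. Then $D\le R$ and $0<|nD-wh|\le4\rho_1RD$. So $h$ lies in one of at most $8\rho_1RD$ classes modulo $D$, and there are at most $16\rho_1R^2$ such $h$. Since $\rho_1H\le N^{-\eps}$, the relations with $|h_e|$ of this kind have mass at most $N^{-\eps/3}$ by \eqref{eq:spread}. The relations with $D\mid h_e$ have mass at most $N^{o(1)}D^{-1/2}$.

Every entry of the tuple is of one of these two kinds, and at least one is of the first. Each rational $w/D$ serves $O(1)$ points $u$. Hence the degenerate tuples have mass
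\[
 \ll N^{-\eps/3}\Bigl(N\cdot N^{-(k-1)\eps/3}+N^{o(1)}\sum_{D\ge1}D^{1-(k-1)/2}\Bigr)
 \le N^{-\eps/3+o(1)} .
\]

\step{2. Other tuples rarely disagree.}
For a nondegenerate tuple, the vectors $(\omega_i-\omega_1)_i$ with $\omega_i\in h_{e_i}^{-1}\bbZ$ form a group whose points are $\rho_1$-separated in the maximum norm. Put $v=(\delta_{e_i}/h_{e_i}-\delta_{e_1}/h_{e_1})_i$.

Say that the tuple \emph{disagrees} at $y$ if, for some $t$, all its entries are active at $(y,t,t)$ and their centres are not all equal. By \eqref{eq:slope}, $yv$ is then within $2\rho_0$ of a nonzero point of the group. This requires $|v|\ge\rho_1/2$. The segment $[0,1]v$ comes that close to $O(|v|/\rho_1)$ points, each for a set of $y$ of measure $O(\rho_0/|v|)$. So the tuple disagrees on a set of measure $O(\rho_0/\rho_1)=O(N^{-\eps/4})$.

\step{3. Conclusion.}
By Steps 1 and 2 and Markov's inequality, outside a set of $y$ of measure $N^{-\eps/10}$ the disagreeing tuples have mass at most $N^{-\eps/10}$. Given such a $y$ and any $t$, let $\omega$ be the centre of largest mass, or $0$ if no relation is active. Let $m$ be the mass of the active relations with other centres. For every active $e_1$, the active relations whose centre differs from that of $e_1$ have mass at least $m$. Hence $m^k\le N^{-\eps/10}$, and we may take $c_1=\eps/(20k)$.
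\end{proof}

Call an atom of $\cF_j$ \emph{good} if it contains a point $y$ with the property in Lemma~\ref{lem:centre}. The other atoms have total measure at most $N^{-c_1}$.

\section{A hitting estimate for every target}\label{sec:sieve}

\begin{proposition}\label{prop:hit}
On a good atom $I$ of $\cF_j$, every target $t$ satisfies
\[
 \PP_I(\Delta_jx\text{ hits }J_t^-)\gg
 Ks\,\max\Bigl\{\frac1{1+W_j^{(1)}(t)},\ \frac{L^3}{\log N}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Fix $y\in I$ and $\omega=w/D$, in lowest terms, as in Lemma~\ref{lem:centre}. Put $m_a=Dz_a+w$. Let $\cD$ be $\cD_1$ or $\cD_2$. Define $F_a$ as the set of $x\in I$ such that $ax\in J_t^-$, $m_a\ne0$, and the $H$-smooth part of $m_a$ belongs to $\cD$. Here the $H$-smooth part is the largest divisor having no prime factor above $H$.

The integers $m_a$ are coprime to $D$. Let $d\in\cD$ be coprime to $D$, so that $d\le H^{2L}=X^{o(1)}$. The condition $d\mid m_a$ selects one class of $z_a$ modulo $d$. Applying (S2) within this class, the proportion of $z_a$ for which the smooth part equals $d$ is $(1+o(1))V/d$, where
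\[
 V=\prod_{\varpi\le H,\ \varpi\nmid D}(1-1/\varpi)\gg1/\log N .
\]
Put $\sigma=V\sum_{d\in\cD,\,(d,D)=1}1/d$. Since $\cD$ is closed under taking divisors, for $p\le H$ we obtain
\begin{equation}\label{eq:sifted}
 \PP_I(F_a)=(1+o(1))s\sigma,\qquad
 \PP_I(F_a\cap\{p\mid m_a\})\ll s\sigma/p .
\end{equation}

Consider a relation $(a,b)$ live at $(t,t)$ with centre $\omega$. On $F_a\cap F_b$, \eqref{eq:phase} gives $qz_a-pz_b=(p-q)\omega$, that is, $qm_a=pm_b$. So $p\mid m_a$ and $q\mid m_b$. The intersection is therefore empty unless $p,q\in\cD$, and in that case it has probability $O(s\sigma/r_e)$ by \eqref{eq:sifted}. By Lemmas~\ref{lem:pair} and~\ref{lem:centre}, all other pairs together contribute $O(KsN^{-c_1})=o(Ks\sigma)$.

Let $W$ be the mass of the relations live at $(t,t)$ with $p,q\in\cD$. The variable $\sum_a\ind_{F_a}$ has mean $(1+o(1))Ks\sigma$ and second moment $O(Ks\sigma(1+W))$. By Cauchy--Schwarz, it is positive with probability $\gg Ks\sigma/(1+W)$.

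For $\cD=\cD_1$ we have $W=W_j^{(1)}(t)$. Also, $\sigma$ is the probability that a sum of independent geometric variables, one for each prime in $V$, is at most $2L$. This sum has mean and variance at most $L+O(1)$, so $\sigma\gg1$.

For $\cD=\cD_2$ we have $W\ll1$ by Lemma~\ref{lem:mass}. At most $\Theta$ primes above $Q$ divide $D$. The reciprocals of the other primes in $(Q,H]$ therefore sum to $L/14+O(1)$, and $\sigma\gg L^3/\log N$.
\end{proof}

\section{Counting large gaps}\label{sec:moments}

An arc is \emph{empty} if it does not meet $A_N(x)$. A quantity is \emph{negligible} if it is $O((\log N)^{-A})$ for every fixed $A$. A \emph{type} of length $k$ is a choice, for each $i\le k$, of $U_i(t)=J_t$ or $U_i(t)=J_t^-$. We write $s_i$ for the length of $U_i(t)$.

\subsection{Simultaneous avoidance}

\begin{proposition}\label{prop:moments}
Fix $k$ and a type of length $k$. Let $Z$ count the separated tuples $(t_1,\dots,t_k)$ for which every $U_i(t_i)$ is empty. Uniformly in $s$, up to a negligible error,
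\[
 \E Z=\prod_{i=1}^k\kappa^{-1}e^{-Ns_i}.
\]
\end{proposition}

\begin{proof}
The product is at most $(\log N)^{O(1)}$, so relative errors $O(N^{-c})$ are negligible.

In $a_nx$, round $x$ down to a multiple of the largest power of two not exceeding $1/(a_nX)$. Each point moves by at most $1/X$. The probability that some point crosses the grid $\cT$ is $O(N^3/X)$. The same holds for the points of $\Delta_j$ conditionally on $\cF_j$. We may therefore use the rounded points, and \eqref{eq:bonf} and Proposition~\ref{prop:hit} remain valid. The points of blocks before $\Delta_j$ are now $\cF_j$-measurable.

\step{1. The lower bound.}
Fix a separated tuple and put $U=\bigcup_iU_i(t_i)$. Let $P_n$ be the probability that the first $n$ points miss $U$. For $n\le g$ we have $P_n\ge P_{n-1}-O(s)$. For $n>g$, the first $n-g$ points are constant on dyadic intervals of length at least $X^2/(2a_n)$, so
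\[
 P_n\ge P_{n-1}-(|U|+O(N^{-2}))P_{n-g}.
\]
As $gs\to0$, induction gives $P_n\ge(1-O(s))P_{n-1}$, and hence $P_{n-g}\le(1+O(gs))P_{n-1}$. Therefore $P_N\ge\exp(-N|U|-O(Ngs^2))$. Since $Ngs^2\ll N^{-\eps}$ and there are $(1-O(s))\kappa^{-k}$ separated tuples, the lower bound follows.

\step{2. The early blocks.}
For the upper bound we use only the points in the blocks. Put $\eta=c_1/(4k)$, $B'=\lfloor\eta B\rfloor$ and $j_0=B-B'$. Let $\Omega_j$ be the set of targets $t$ such that the first $j$ blocks miss $J_t^-$, and put $n_j=|\Omega_j|$. For a type of length $m\le2k$, let $\Pi_j$ count all $m$-tuples, separated or not, whose arcs are missed by the first $j$ blocks.

At most $N^{o(1)}n_{j-1}^{m-1}$ tuples in $\Omega_{j-1}^m$ are not separated. Apply \eqref{eq:bonf} to the others. Sum the terms $W_j(t_i,t_{i'})$ by Lemma~\ref{lem:few}, with $v_e=h_e$ if $i=i'$ and $v_e=p$ otherwise. This gives
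\[
 \E[\Pi_j\mid\cF_j]\le\Bigl(1-K\sum_is_i\Bigr)\Pi_{j-1}+KsN^{o(1)}n_{j-1}^{m-\eps/8}.
\]
Put $\mu_j=\prod_{i\le m}\kappa^{-1}e^{-jKs_i}$. A change of type multiplies $\mu_j$ by $1+o(1)$, and $\mu_j\ge N^{m\eta/2}$ for $j\le j_0$. We claim that
\[
 \E\Pi_j\le\mu_j\exp(jKsN^{-\eps\eta/20})\qquad(j\le j_0)
\]
for all types of length $m$. Indeed, the claim for $j-1$ gives $\E n_{j-1}^m\le2\mu_{j-1}$. Jensen's inequality then gives $\E n_{j-1}^{m-\eps/8}\le2\mu_{j-1}N^{-\eps\eta/16}$, and the recursion yields the claim for $j$. Writing $\Omega=\Omega_{j_0}$, we conclude that
\begin{equation}\label{eq:early}
 \E\Pi_{j_0}\le(1+N^{-c})\mu_{j_0},\qquad
 \E|\Omega|^m\le N^{m\eta+o(1)} .
\end{equation}

\step{3. Predicting the late interactions.}
Let $\bar\nu$ and $\bar\nu^{(1)}$ be the averages of $\nu_j$ and $\nu_j^{(1)}$ over $j_0<j\le B$. Write $\cF=\cF_{j_0+1}$ and $\ell=\ell_{j_0+1}$. As explained in Section~\ref{sec:blocks}, we may choose $\ell$ so that the relations borderline at scale $\ell$ also have $\bar\nu$-mass at most $N^{-\eps/2}$.

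Let $y_0$ be the left endpoint of the $\cF$-atom containing $x$. Let $\overline W(t,t')$ be the $\bar\nu$-mass of the relations active at $(y_0,t,t')$. Let $\overline W^{(1)}(t)$ be the $\bar\nu^{(1)}$-mass of those active at $(y_0,t,t)$. These quantities are $\cF$-measurable, and $\overline W$ is symmetric.

Suppose that a relation of a late block $\Delta_j$ is live at $(t,t')$ on the $\cF_j$-atom containing $x$. By \eqref{eq:phase} it is active at $(x,t,t')$. If it is frozen at scale $\ell$, it is also active at $(y_0,t,t')$. A relation that is free at scale $\ell$ is active at $(x,t,t')$ with conditional probability $O(Hs)$, given $\cF$. Hence
\begin{equation}\label{eq:predict}
 \frac1{B'}\sum_{j>j_0}W_j(t,t')\le\overline W(t,t')+\Xi(t,t'),\qquad
 \frac1{B'}\sum_{j>j_0}W_j^{(1)}(t)\le\overline W^{(1)}(t)+\Xi(t,t),
\end{equation}
where $\Xi\ge0$ and $\E[\Xi(t,t')\mid\cF]\ll N^{-\eps/2}$.

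Let $\cG$ be the event that $\Xi(t,t')\le N^{-\eps/4}$ for all $t,t'\in\Omega$, and that $x$ lies in a good atom for at least three quarters of the late blocks. By Markov's inequality and \eqref{eq:early}, $\PP(\cG^c)\ll N^{-c_1}$. Thus
\[
 \E[Z\ind_{\cG^c}]\le(\E|\Omega|^{2k})^{1/2}\,\PP(\cG^c)^{1/2}\le N^{-c_1/4+o(1)},
\]
which is negligible.

For a union of arcs $U$, let $\pi_j$ be the probability, given $\cF_j$, that $\Delta_jx$ hits $U$. Since $(1-\pi_j)e^{\pi_j}\le1$, successive conditioning gives
\begin{equation}\label{eq:survival}
 \PP\Bigl(\text{the late blocks miss }U,\ \sum_{j>j_0}\pi_j\ge\rho\Bigm|\cF\Bigr)\le e^{-\rho}.
\end{equation}
Note that $B'Ks=(\eta+o(1))\log N$.

\step{4. Exceptional targets are hit.}
Let $\zeta>0$ be small in terms of $\eps$ and $k$, and put $M=N^{9\zeta/\eps}$. Call $t$ and $t'$ \emph{neighbours} if $\overline W(t,t')>N^{-\zeta}$. Call $t$ \emph{exceptional} if $\overline W(t,t)>N^{-\zeta}$, or if $\overline W(t,t')\ge2/3$ for some $t'$. Lemmas~\ref{lem:mass}, \ref{lem:few} and~\ref{lem:strong} show that:
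\begin{itemize}
\item each target has at most $M$ neighbours;
\item there are at most $M$ exceptional targets;
\item at most $\exp(O(L^2))$ targets have $\overline W^{(1)}(t)>1$.
\end{itemize}

Take $t\in\Omega$ and $U=J_t^-$. On $\cG$, Proposition~\ref{prop:hit} gives $\sum\pi_j\gg L^3$. If $\overline W^{(1)}(t)\le1$, then by \eqref{eq:predict} at least a quarter of the late blocks have both a good atom and $W_j^{(1)}(t)\le4$. In that case $\sum\pi_j\gg\log N$. These constants do not depend on $\zeta$.

Let $Y'$ count the exceptional targets in $\Omega_B$. By \eqref{eq:survival},
\begin{equation}\label{eq:exceptional}
 \E[(Y')^k\ind_\cG]\ll\exp(O(L^2)-cL^3)+M^kN^{-c}.
\end{equation}
This is negligible if $\zeta$ is small enough.

\step{5. The remaining tuples.}
Let $Z'$ count the separated tuples of nonexceptional targets whose arcs are missed by all blocks. Condition on $\cF$, and consider such a tuple that has survived the early blocks.

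If no two entries are neighbours, then \eqref{eq:bonf} and \eqref{eq:predict} give, on $\cG$,
\[
 \sum_{j>j_0}\pi_j\ge B'K\sum_is_i-O(N^{-\zeta}\log N).
\]
By \eqref{eq:early} and \eqref{eq:survival}, these tuples contribute at most $(1+N^{-c})\prod_i\kappa^{-1}e^{-Ns_i}$ to $\E[Z'\ind_\cG]$.

Otherwise the neighbour graph on the entries has $m<k$ components. There are $O(|\Omega|^mM^k)$ such tuples. Select one entry from each component, and one further entry that is a neighbour of a selected one. Among these $m+1$ targets there is just one pair of neighbours, and for it $\overline W<2/3$. Since $1.1\cdot\frac23<\frac34$, the union of their arcs satisfies $\sum\pi_j\ge(m+\frac14)B'Ks$ on $\cG$. By \eqref{eq:early} and \eqref{eq:survival}, these tuples contribute at most $M^kN^{-\eta/4+o(1)}$, which is negligible for small $\zeta$.

\step{6. Conclusion.}
Let $Y$ count the nonexceptional targets in $\Omega_B$. The grid $\cT$ splits into $O(\log^2N)$ separated families. Therefore $Y^k\ll(\log N)^{2k}(1+Z')$, where $Z'$ is formed with all arcs equal to $J_t^-$. By Step 5, $\E[Y^k\ind_\cG]\le(\log N)^{O(1)}$. For any type,
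\[
 Z\le Z'+kY'(Y+Y')^{k-1}.
\]
By H\"older's inequality and \eqref{eq:exceptional}, the last term has negligible expectation on $\cG$. Together with Steps 3 and 5, this proves the upper bound.
\end{proof}

\subsection{The sharp asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ count the targets $t$ for which $J_t^-$ is empty and $J_t$ is not. Then
\begin{equation}\label{eq:sandwich}
 G_N>s\ \Longrightarrow\ \Gamma\ge1\ \Longrightarrow\ G_N\ge s-\kappa .
\end{equation}
Distinct targets counted by $\Gamma$ are separated. Otherwise the occupied last grid cell of one arc would lie in the empty part of the other. Hence
\[
 \Gamma(\Gamma-1)\cdots(\Gamma-k+1)
 =\sum_{\text{separated}}\ \prod_{i=1}^k
 \bigl(\ind\{J_{t_i}^-\text{ empty}\}-\ind\{J_{t_i}\text{ empty}\}\bigr).
\]
Expand the product and apply Proposition~\ref{prop:moments}. Up to a negligible error, the $k$th factorial moment of $\Gamma$ is $\lambda^k$, where
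\[
 \lambda=\kappa^{-1}e^{-Ns}(e^{N\kappa}-1)=(1+o(1))Ne^{-Ns}.
\]

If $Ns=\log N+u+o(1)$, then $\Gamma$ converges in law to a Poisson variable of mean $e^{-u}$. Since $N\kappa\to0$, \eqref{eq:sandwich} gives \eqref{eq:gumbel}.

Fix $0<\xi<1$. For $Ns=\log N+(2+\xi)L+o(1)$,
\[
 \PP(G_N>s)\le\E\Gamma\ll(\log N)^{-2-\xi}.
\]
For $Ns=\log N-\xi L+o(1)$ we have $\lambda\sim(\log N)^\xi$. The moments of $\Gamma-\lambda$ agree with the Poisson central moments up to $o(1)$, so $\E(\Gamma-\lambda)^{2k}\ll\lambda^k$. Taking $k>3/\xi$ gives
\[
 \PP(G_N<s-\kappa)\le\PP(\Gamma=0)\ll\lambda^{-k}\ll(\log N)^{-3}.
\]

Both bounds are summable along $N_m=\lfloor e^{\sqrt m}\rfloor$. Since $G_N$ is nonincreasing and $N_{m+1}/N_m=1+O(1/\log N_m)$, interpolating between these times costs only $O(1)$ in the bounds for $NG_N$. Borel--Cantelli shows that, almost everywhere in $[0,1)$, the lower limit in \eqref{eq:main} is at least $0$ and the upper limit is at most $2$. By \eqref{eq:gumbel} the ratio tends to $0$ in probability, hence almost surely along a subsequence. So the lower limit equals $0$.

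To pass to $\bbR$, apply this result to $(ra_n)$ for $r=1,2,\dots$, and use $G_N(-x)=G_N(x)$.
\end{proof}

\section{Arithmetic blocks: optimality of the exponent}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We may assume that $C\ge3$ is an integer. The notation of this section is independent of the preceding ones.

\step{1. Construction.}
Take $n_0$ large and put $a_n=(C+1)^n$ for $n\le n_0$. Define
\[
 K_j=\Bigl\lfloor\frac{n_{j-1}}{4C\log n_{j-1}}\Bigr\rfloor,\qquad n_j=n_{j-1}+K_j .
\]
Choose $d_1$ large, and put $d_{2j}-d_{2j-1}=d_{2j+1}-d_{2j}=n_j$. The $j$th block of the sequence is
\[
 2^{d_{2j-1}}+(K_j+i)2^{d_{2j}},\qquad0\le i<K_j .
\]
Consecutive ratios are at least $1+1/(2K_j)$ within this block and exceed $C+1$ between blocks. So the gap condition holds.

Let $\xi_l\in[0,1)$ begin with the binary digits of $x$ in positions $d_l+1,\dots,d_{l+1}$ and continue with fresh random digits. The $\xi_l$ are independent and uniform. The dilates from block $j$ lie within $2K_j2^{-n_j}$ of the progression
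\[
 \xi_{2j-1}+(K_j+i)\xi_{2j},\qquad 0\le i<K_j .
\]
We use the blocks whose indices lie in $[\sqrt N,N]$. For these the error is at most $1/N$.

\step{2. One progression.}
Let $\tau=1-1/(3600C)$, and let $J$ be an arc of length $s=\tau(\log N)/N$. Put $u_j=K_js\le1/10$. The indicator that the $j$th progression hits $J$ equals the number of hits minus the number of pairs of successive hits.

Two given terms both lie in $J$ with probability $s^2$. If their indices differ by an even number, the term halfway between them then lies in $J$ with conditional probability $1/2$. So the expected number of successive pairs is at most $(3/8+o(1))u_j^2$. The progression therefore misses $J$ with probability at most
\[
 1-u_j+0.4u_j^2\le\exp(-u_j-u_j^2/20).
\]

\step{3. All progressions.}
We have $\sum u_j=(\tau-o(1))\log N$. The blocks with indices in $[N/2,N]$ satisfy $u_j\ge1/(18C)$, and their $u_j$ sum to at least $\frac15\log N$. Thus $\sum u_j^2\ge(\log N)/(90C)$. By independence, all the progressions miss $J$ with probability at most $N^{-\tau-1/(1800C)+o(1)}$.

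A union bound over the $N$ arcs with left endpoints in $N^{-1}\bbZ$ gives
\[
 \PP(G_N>s+3/N)\le N^{-1/(3600C)+o(1)} .
\]
Apply Borel--Cantelli along geometric sequences with ratio arbitrarily close to $1$, and use monotonicity. This yields $\limsup NG_N/\log N\le\tau<1$ almost everywhere.
\end{proof}

\end{document}
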